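\documentclass{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{result*}{Result}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Vir}{Vir}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}

\title[Vanishing geodesic distance for KdV: a short proof]
{A short proof of vanishing geodesic distance on the Virasoro-Bott groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bauer, Bruveris, Harms, and Michor proved that the right invariant $L^2$-metric
on the Virasoro-Bott groups, whose geodesic equation is the KdV-equation, has
vanishing geodesic distance. We give a short and elementary proof, which covers
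the rapidly decreasing, compactly supported, and periodic cases at once.
\end{abstract}

\maketitle

\section{Introduction}

Ovsienko and Khesin \cite{OK87} identified the Korteweg-de Vries equation as the
geodesic equation of the right invariant $L^2$-metric on the Virasoro-Bott group.
This is a weak Riemannian metric, so its geodesic distance need not separate
points. For the $L^2$-metric on groups of compactly supported diffeomorphisms,
Michor and Mumford \cite{MM05} showed that the distance is identically zero.
Bauer, Bruveris, Harms, and Michor extended this to the central extension:

\begin{result*}\cite[3.1]{BBHM12}
Any two elements of a Virasoro-Bott group can be joined by paths of arbitrarily
small $L^2$-length.
\end{result*}

Their proof, the only one known to us, has two parts. A diffeomorphism is reached
by a mollified compression wave adapted to it. The center is reached by sending
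such a wave forth and back with a time dependent mollification parameter, and
analyzing the cancellations in the resulting cocycle integrals. For the first
part there is a shorter argument by Bauer, Harms, and Preston \cite{BHP20}, who
displace an interval at small cost and apply a commutator estimate going back to
\cite{EP93} and \cite{Sh17}. Like \cite{MM05}, it ends with an appeal to the
simplicity of the diffeomorphism group. This is a deep theorem for $\Diff_c(\R)$
and is false for the rapidly decreasing diffeomorphisms. The center is not
treated in \cite{BHP20}.

In this article we keep the division into two parts and replace both arguments.
Moving finitely many points costs arbitrarily little, and an increasing map is
nearly determined by its values at finitely many points. This gives the first
part, see \ref{prop:diff}. For the second part we create a small bump, slide it
along, and remove it again. The length of this loop and the central element which
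it produces can be computed exactly, see \ref{lem:center}. No mollification,
commutator estimate, or simplicity theorem is needed. The only analytic tools are
flows of compactly supported vector fields and dominated convergence.

Several ingredients have predecessors. Cutting off a vector field near one
trajectory and then using monotonicity is Step~1 in the proof of
\cite[Theorem~2]{BHP20}; we do this for more and more trajectories. Jerrard and
Maor \cite{JM19} remove an error in the endpoint by an affine homotopy, as we do.
Loops built from travelling waves are used to reach the center in
\cite[3.3]{BBHM12}. Bruveris \cite{Br13} adjusts the central coordinate by small
scale perturbations, using that it depends on second derivatives while the energy
depends only on first ones. None of the results of these papers is assumed below.

\section{The Virasoro-Bott groups}

\subsection{The groups}\label{groups}
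Let $M$ be $\R$ or $S^1=\R/2\pi\mathbb Z$, and let $(D,\X)$ be one of the pairs
\[
\big(\Diff_{\mathcal S}(\R),\mathcal S(\R)\big),\qquad
\big(\Diff_c(\R),C^\infty_c(\R)\big),\qquad
\big(\Diff^+(S^1),C^\infty(S^1)\big).
\]
In each case the Lie group $D$ consists of the maps $\Id+f$ with $f\in\X$ and
$f'>-1$; see \cite[6.4]{Mi06} for the first one. Functions on $S^1$ are read as
periodic functions on $\R$, and diffeomorphisms of $S^1$ are represented by
increasing lifts to $\R$, any lift being allowed. Integrals in $x$ are taken over
$M$, and $\|\cdot\|$ is the norm of $L^2(M)$.

The Virasoro-Bott group $\Vir=\R\times_c D$ has the operations
\[
\binom{\ph}{\alpha}\binom{\psi}{\beta}
=\binom{\ph\circ\psi}{\alpha+\beta+c(\ph,\psi)},\qquad
\binom{\ph}{\alpha}^{-1}=\binom{\ph^{-1}}{-\alpha},
\]
where $c(\ph,\psi)=\frac12\int\log(\ph'\circ\psi)\ud\log\psi'$ is the Bott
cocycle. Its quotient by the central subgroup $\{\Id\}\times2\pi\mathbb Z$ is the
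Virasoro-Bott group with center $S^1$.

\subsection{The right invariant $L^2$-metric}\label{metric}
The metric is obtained by right translation from the squared norm $\|X\|^2+a^2$
of $\binom Xa\in T_e\Vir$. Consider a path $\binom{\ph(t)}{\alpha(t)}$, and write
$\ph(t,x)=\ph(t)(x)$. The substitution $x\mapsto\ph(t,x)$ gives
\[
c\big(\ph(s),\ph(t)^{-1}\big)
=-\frac12\int\log\ph_x(s,x)\,\frac{\ph_{xx}(t,x)}{\ph_x(t,x)}\ud x .
\]
Differentiating $\binom{\ph(s)}{\alpha(s)}\binom{\ph(t)}{\alpha(t)}^{-1}$ at
$s=t$, we therefore find that the squared speed of the path is
\begin{equation}\label{eq:speed}
\int\ph_t^2\,\ph_x\ud x
+\Big(\alpha_t-\frac12\int\frac{\ph_{tx}\ph_{xx}}{\ph_x^2}\ud x\Big)^2 .
\end{equation}
The first term equals $\|\ph_t\circ\ph^{-1}\|^2$, the squared speed of $\ph(t)$
for the right invariant $L^2$-metric on $D$. The geodesic distance $\dist$ is the
infimum of the lengths of connecting paths. We allow piecewise smooth paths, since
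they become smooth after a reparametrization.

\subsection{Lifting curves}\label{lift}
A path in $\Vir$ is \emph{horizontal} if the second term in \eqref{eq:speed}
vanishes. This condition prescribes $\alpha_t$. Hence each path in $D$ has a
horizontal lift with any given initial value of $\alpha$, and the lift has the
same length. For straight lines issuing from the identity everything is explicit.

\begin{lemma}\label{lem:line}
Let $\Id+f\in D$ and $a\in\R$. The path $t\mapsto\binom{\Id+tf}{a}$, $t\in[0,1]$,
is horizontal and has length $\|f\|$.
\end{lemma}

\begin{proof}
Since $1+tf'>0$, the path lies in $\Vir$. The two integrals in \eqref{eq:speed} are
\[
\int f^2(1+tf')\ud x=\|f\|^2
\qquad\text{and}\qquad
\int\frac{tf'f''}{(1+tf')^2}\ud x=0 .
\]
Indeed, $f^2f'$ is the $x$-derivative of a function of $f$, the second integrand
is the $x$-derivative of a function of $f'$, and $f,f'$ are periodic or vanish
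at $\pm\infty$.
\end{proof}

\section{Vanishing of the geodesic distance}

\begin{theorem}\label{thm}
For each of the groups $D$ in \ref{groups}, and with center $\R$ or $S^1$, the
right invariant $L^2$-metric on the Virasoro-Bott group has identically vanishing
geodesic distance.
\end{theorem}

We first treat $D$, then the center, and then combine the two.

\begin{proposition}\label{prop:diff}
Every $\ph\in D$ is joined to $\Id$ by arbitrarily short paths in $D$.
\end{proposition}

\begin{proof}
Write $\ph=\Id+f$, and put $m=\|f\|_\infty$ and $C=1+\|f'\|_\infty$. Let
$x_1,x_2,\dots$ enumerate the rational numbers. For each $n$ choose
$\rho_n\in C_c^\infty(M,[0,1])$ with
\[
\rho_n(x_1)=\dots=\rho_n(x_n)=1,\qquad \|\rho_n\|\le 1/n .
\]
We cut off the velocity field of the straight line $\Id+tf$ by $\rho_n$. That is,
we define a smooth, compactly supported vector field $u_n$ on $[0,1]\times M$ by
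\begin{equation}\label{eq:u}
u_n\big(t,\,y+tf(y)\big)=\rho_n(y)f(y).
\end{equation}
Its flow $\psi_n(t,x)$ is a smooth path in $D$ from $\Id$ to
$\ph_n:=\psi_n(1,\cdot)$. The length of this path tends to $0$, because
\[
\|u_n(t,\cdot)\|^2=\int\rho_n^2f^2\,(1+tf')\ud y\le Cm^2/n^2 .
\]

\smallskip\noindent{\bf Claim.} $\|\ph_n-\ph\|\to0$.

For $i\le n$ the curve $t\mapsto x_i+tf(x_i)$ is an integral curve of $u_n$ by
\eqref{eq:u}, so $\ph_n(x_i)=\ph(x_i)$. If $x_i<x<x_j$ and $n\ge\max(i,j)$, then
by monotonicity both $\ph_n(x)$ and $\ph(x)$ lie between $\ph(x_i)$ and
$\ph(x_j)$. As $\ph$ is continuous, $\ph_n\to\ph$ pointwise.

To dominate this convergence, let $F(x)=\max_{|y-x|\le2m}|f(y)|$. This function is
bounded, and rapidly decreasing if $M=\R$, so $F\in L^2(M)$. From $|u_n|\le m$ we
get $|\psi_n(t,x)-x|\le m$. Thus the point $y$ with $y+tf(y)=\psi_n(t,x)$
satisfies $|y-x|\le2m$, and \eqref{eq:u} gives $|\partial_t\psi_n(t,x)|\le F(x)$.
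Hence $|\ph_n-\ph|\le|\ph_n-\Id|+|f|\le2F$, and the claim follows by dominated
convergence.

\smallskip
It remains to join $\ph$ to $\ph_n$. Take the straight line from $\Id$ to
$\ph_n\circ\ph^{-1}$ and translate it on the right by $\ph$. By lemma
\ref{lem:line} its length is
\[
\|\ph_n\circ\ph^{-1}-\Id\|=\Big(\int(\ph_n-\ph)^2\,\ph'\ud x\Big)^{1/2}
\le\sqrt C\,\|\ph_n-\ph\|\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:center}
$\dist\big(\binom{\Id}{0},\binom{\Id}{a}\big)=0$ for all $a\in\R$.
\end{lemma}

\begin{proof}
Let $h\ne0$ be smooth with support in $(0,1)$ and $h'>-1$, extended periodically
if $M=S^1$. Put
\[
\sigma=\Big(\int (h')^2(1+h')\ud x\Big)^{1/2},\qquad
\kappa=\frac12\int\Big(\frac{h''}{1+h'}\Big)^2\ud x>0 .
\]
The sliding bump $\ph(t,x)=x+h(x+t)$ has $\ph_t=h'$, $\ph_x=1+h'$, and
$\ph_{tx}=\ph_{xx}=h''$, all evaluated at $x+t$. So by \eqref{eq:speed} the path
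$t\mapsto\binom{\ph(t)}{\kappa t}$ is horizontal with constant speed $\sigma$. We
follow it from $t=0$ to $t=a/\kappa$, backwards if $a<0$, and attach a straight
line from lemma \ref{lem:line} at each end:
\[
\binom{\Id}{0}\xrightarrow{\ \text{line}\ }
\binom{\Id+h}{0}\xrightarrow{\ \text{slide}\ }
\binom{\Id+h(\,\cdot+a/\kappa)}{a}\xrightarrow{\ \text{line}\ }
\binom{\Id}{a}.
\]
The total length is $2\|h\|+|a|\sigma/\kappa$. Now replace the bump $h$ on $(0,1)$
by $\ep h(x/\ep)$ with $0<\ep<1$. This multiplies $\|h\|$, $\sigma$, and $\kappa$
by $\ep^{3/2}$, $\ep^{1/2}$, and $\ep^{-1}$, respectively. The length is therefore
multiplied by $\ep^{3/2}$, while the endpoints stay the same.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm}]
By right invariance it suffices to show that each $\binom{\ph}{a}\in\Vir$ has
distance $0$ from $\binom{\Id}{0}$. Let $\delta>0$. Proposition \ref{prop:diff}
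provides a path of length $<\delta$ from $\Id$ to $\ph$. By \ref{lift} it lifts to
a path of the same length from $\binom{\Id}{0}$ to some $\binom{\ph}{b}$. Since
$\binom{\ph}{a}=\binom{\Id}{a-b}\binom{\ph}{b}$, right invariance and lemma
\ref{lem:center} give
\[
\dist\left(\binom{\Id}{0},\binom{\ph}{a}\right)
<\delta+\dist\left(\binom{\Id}{0},\binom{\Id}{a-b}\right)=\delta .
\]
This settles the case of center $\R$. The projection onto the group with center
$S^1$ is surjective and preserves lengths of paths, so the distance vanishes there
too.
\end{proof}

\end{document}
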